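\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\bigg|{#5}\right)}

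\begin{document}

\title{Closed forms for the densities of uniform random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borwein, Straub, Wan and Zudilin wrote the density of the four-step uniform
planar random walk as the real part of a hypergeometric function. We extend
their theorem to any number $n$ of steps. On its whole range the density is an
explicit sum of Lauricella functions, and also an average, with weights
$\frac12,\frac14,\frac18,\ldots$, of analytic continuations of just one of
them. We then prove that hypergeometric functions of one variable suffice if
and only if $n\le4$, even when they may be nested and combined with integrals
and modular parameterizations. The proof determines the differential Galois
group of every density.
\end{abstract}

\maketitle

\section{Introduction}

Take $n$ unit steps in the plane, in independent and uniformly distributed
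directions, and let $p_n$ be the density of the distance between the two ends
of the walk. Pearson \cite{Pea05} asked for $p_n$ in 1905, and Kluyver
\cite{Klu} answered with the oscillatory integral
\begin{equation}\label{eq:kluyver}
  p_n(x)=\int_0^\infty xt\,J_0(xt)J_0(t)^n\,\md t .
\end{equation}
The density $p_2$ is algebraic. Borwein, Straub, Wan and Zudilin \cite{BSWZ}
proved that
\begin{align}
  p_3(x)&=\frac{2\sqrt3}{\pi}\,\frac{x}{3+x^2}\,
   \pFq21{\frac13,\frac23}{1}{\frac{x^2(9-x^2)^2}{(3+x^2)^3}},\label{eq:p3}\\
  p_4(x)&=\frac{2}{\pi^2}\,\frac{\sqrt{16-x^2}}{x}\,
   \Re\pFq32{\frac12,\frac12,\frac12}{\frac56,\frac76}{\frac{(16-x^2)^3}{108x^4}}
   \label{eq:p4}
\end{align}
on $(0,3)$ and $(0,4)$ respectively. In their main result \eqref{eq:p4} the
series converges for $2<x<4$, and the real part of its continuation supplies
the rest of the density. They left open whether $p_5$ has such a form, and they
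doubted that longer walks do.

We give a closed form for every $n$, and we decide when it reduces to functions
of one variable. Let
\begin{equation}\label{eq:F}
  F_n(v_0,\ldots,v_n)=\sum_{k_0,\ldots,k_n\ge0}
  \frac{1}{(\frac{n-1}2)_{k_0+\cdots+k_n}}
  \prod_{j=0}^n\frac{(\frac12)_{k_j}^2}{k_j!}\,v_j^{k_j},
\end{equation}
which is Lauricella's $F_B$ with all upper parameters equal to $\frac12$. For
$0\le l<n/2$ put $s=n-2l-x$ and
\begin{equation}\label{eq:q}
  q_{n,l}(x)=\frac{\sqrt x\;s^{(n-3)/2}}{(2\pi)^{(n-1)/2}\,\Gamma(\frac{n-1}2)}\,
  F_n\Big(-\frac s{2x},\underbrace{\frac s2,\ldots,\frac s2}_{n-l},
  \underbrace{-\frac s2,\ldots,-\frac s2}_{l}\Big).
\end{equation}
Theorem~\ref{thm:closed} states that, for all $n\ge2$ and all $x\in(0,n)$ with
$n-x\notin2\ZZ$,
\begin{equation}\label{eq:main}
  p_n(x)=\sum_{0\le l<(n-x)/2} i^{\,l}\binom nl\,q_{n,l}(x+i0).
\end{equation}
Theorem~\ref{thm:average} recovers all of $p_n$ from $q_{n,0}$ alone, by a rule
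which for $n=4$ is the real part in \eqref{eq:p4}. In the other direction,
Theorem~\ref{thm:no} shows that for $n\ge5$ there is no interval on which $p_n$
equals a finite expression in functions ${}_pF_q$, algebraic operations and
indefinite integrals. The parameters, the arguments and the depth of nesting
are unrestricted.

We are not aware of an earlier extension of \eqref{eq:p4} to five or more steps
in the plane. Short walks in higher dimensions are treated in \cite{BSV}, and in
odd dimensions the densities are piecewise polynomial \cite{GP,BSi}. Zhou
\cite{Zhou} expressed $p_n$, for odd $n$ and $0\le x<1$, by integrals of
modified Bessel functions. The evaluation of integrals such as
\eqref{eq:kluyver} by Lauricella's series $F_C$ \cite{SE,MS} requires one
length to exceed the sum of the others, which here means $x>n$. The
differential equation of $p_n$ also governs the equal-mass banana Feynman
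integrals. For these, expansions at threshold are developed in \cite{GrP} and
expansions in $F_C$ in \cite{BDFKN,BFGMT}. It is well understood in that
subject that periods of elliptic curves no longer suffice at four loops, our
case $n=5$; see for instance \cite{BD}. This leaves open the higher ${}_pF_q$,
which do give the periods of many Calabi--Yau families.

The closest precedent for Theorem~\ref{thm:no} is due to Fres\'an, Lam and Qin
\cite{FLQ}; see also \cite{FJ,DR}. Using trace fields, they found $G$-functions
of order two which are not polynomials in hypergeometric functions of algebraic
arguments. We borrow from \cite{FJ,FLQ} the reduction to one simple factor of
one hypergeometric Galois group. Our obstruction is different, and it applies
to transcendental arguments as well.

Section~\ref{sec:pn} proves the closed forms. Section~\ref{sec:de} determines
the Galois group of the differential equation of $p_n$ and shows that for
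$n\ge5$ this equation has no algebraic transformations. Section~\ref{sec:hyp}
deduces Theorem~\ref{thm:no}, with one lemma deferred to the Appendix.

Pearson \cite{Pea06} could not tell the graph of $p_5$ on $[0,1]$ from a
straight line, and it was only in 1963 that Fettis \cite{Fet} proved it to be
curved. By Corollary~\ref{cor:order}, this nearly straight arc satisfies no
algebraic differential equation of order less than four.

\section{The densities $p_n$}\label{sec:pn}

Fix $n\ge2$ and write
\[ I_k=(n-2k-2,\,n-2k)\cap(0,\infty),\qquad 0\le k<n/2. \]
Let $h_u(s)=s^{-1/2}(1-us)^{-1/2}$ for $s>0$, and $h_u(s)=0$ for $s\le0$.
Expanding by the binomial theorem and using Dirichlet's integral, we find for
$s>0$ and $|u_js|<1$ that
\begin{equation}\label{eq:conv}
  (h_{u_0}*\cdots*h_{u_n})'(s)
  =\frac{\pi^{(n+1)/2}}{\Gamma(\frac{n-1}2)}\,s^{(n-3)/2}F_n(u_0s,\ldots,u_ns).
\end{equation}
The convolution equals $s^{(n-1)/2}$ times an integral over the standard
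simplex, and this integral is holomorphic in the variables
$u_js\in\CC\setminus[1,\infty)$. So $F_n$ has a principal branch on
$(\CC\setminus[1,\infty))^{n+1}$, for which \eqref{eq:conv} remains true. With
this branch, $q_{n,l}$ is holomorphic in the strip $0<\Re x<n-2l$ cut along
$(0,n-2l-2]$, and it is real on $I_l$. We write $q_{n,l}(x\pm i0)$ for its limit
at a real point $x$ from within the upper or lower half-plane.

Let $\mathcal C$ be the space of locally integrable functions on the real line
which vanish for $s<0$ and are smooth off $2\ZZ$. Convergence in $\mathcal C$
means convergence in $L^1_{\rm loc}$ together with locally uniform convergence
of all derivatives off $2\ZZ$. Convolution is a continuous product on
$\mathcal C$. To see this near a point outside $2\ZZ$, use a cutoff to split
each factor into a smooth function and a function supported very close to
$2\ZZ$; the convolution of the two latter pieces vanishes near the point.

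Define $a,b\in\mathcal C$ by letting $a=h_{1/2}$ on $(0,2)$ and $a=0$ elsewhere,
and $b(s)=h_{-1/2}(s-2)$. For $\varphi\in\mathcal C$ and $x\in I_k$ put
\[ \mathcal T[\varphi](x)
   =\frac{\sqrt{2x}}{(\pi\sqrt2)^n}\,\big(h_{-1/(2x)}*\varphi\big)'(n-x). \]

\begin{lemma}\label{lem:T}
Let $x\in I_k$. Then $\mathcal T[a^{*n}](x)=p_n(x)$, and
\begin{equation}\label{eq:T}
  \mathcal T\big[(a\mp ib)^{*(n-l)}*b^{*l}\big](x)=
  \begin{cases} q_{n,l}(x\pm i0)&\text{if $l\le k$,}\\ 0&\text{if $l>k$.}\end{cases}
\end{equation}
In particular these limits exist.
\end{lemma}

\begin{proof}
For a uniform angle $\vartheta$, the density of $1-\cos\vartheta$ is
$a/(\pi\sqrt2)$. Hence the abscissa of the endpoint of the walk has density
$f(y)=(\pi\sqrt2)^{-n}a^{*n}(n-y)$. Given that the distance is $R$, the
abscissa has density $1/(\pi\sqrt{R^2-y^2})$. Since
\[ \frac2\pi\int_x^R\frac{y\,\md y}{\sqrt{(y^2-x^2)(R^2-y^2)}}=1\qquad(R>x), \]
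the distance exceeds $x$ with probability
$2\int_x^\infty yf(y)(y^2-x^2)^{-1/2}\,\md y$. Therefore
\[ p_n(x)=-2\frac{\md}{\md x}\int_x^\infty\frac{yf(y)\,\md y}{\sqrt{y^2-x^2}}
   =-2x\,\frac{\md}{\md\delta}\bigg|_{\delta=0}
   \int_x^\infty\frac{f(y+\delta)\,\md y}{\sqrt{y^2-x^2}}. \]
For smooth compactly supported $f$, the second equality follows by putting
$y=x\cosh v$ and integrating by parts. For $f$ vanishing near $x$, both sides
equal $-2x\int_x^\infty yf(y)(y^2-x^2)^{-3/2}\,\md y$. Our $f$ is a sum of two
such functions. The substitution $y=x+s$ turns the last expression into
$\mathcal T[a^{*n}](x)$.

The function in brackets in \eqref{eq:T} is supported in $[2l,\infty)$, and
$n-x<2k+2$. This settles the case $l>k$. Now let $l\le k$ and let $\xi\to x$
with $\pm\Im\xi>0$. Put $s_0=n-2l-x$ and $c=(n-2l-\xi)/s_0$, so that $c\to1$ and
$\pm\Im c<0$. Apply \eqref{eq:conv} at $s=s_0$ with $u_0=-c/(2\xi)$, with $n-l$
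parameters equal to $c/2$, and with $l$ parameters equal to $-c/2$. The
arguments of $F_n$ are then those in $q_{n,l}(\xi)$.

Because $b(s)=s^{-1/2}(s/2-1)^{-1/2}$ for $s>2$, we have $h_{c/2}\to a\mp ib$
with all derivatives off $\{0,2\}$. The inequality $|1-us|\ge|1-s\Re u|$ bounds
$h_{c/2}$ in $L^{3/2}_{\rm loc}$, so the convergence holds in $\mathcal C$. The
other factors tend to $h_{-1/(2x)}$ and $h_{-1/2}$. As $b^{*l}$ is the translate
of $h_{-1/2}^{*l}$ by $2l$, the limit of \eqref{eq:conv} gives \eqref{eq:T}.
\end{proof}

\begin{theorem}[Closed form for $p_n$]\label{thm:closed}
For $n\ge2$ and $x\in I_k$,
\[ p_n(x)=\sum_{l=0}^k i^{\,l}\binom nl\,q_{n,l}(x+i0). \]
\end{theorem}

\begin{proof}
Expand $a^{*n}=\big((a-ib)+ib\big)^{*n}$ and apply Lemma~\ref{lem:T}.
\end{proof}

In particular $p_n=q_{n,0}$ on the outer interval $I_0$. We abbreviate this
function by $q_n$. For $x\in I_k$ and $0\le j\le k$, let $q_n^{[j]}(x)$ be the
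value reached by continuing $q_n$ from $I_0$ through the lower half-plane to
$I_j$, and from there through the upper half-plane to $x$. The paths are taken
within $0<\Re x<n$.

\begin{theorem}[Continuation from the outer interval]\label{thm:average}
For $n\ge2$ and $x\in I_k$,
\begin{equation}\label{eq:average}
  p_n(x)=\sum_{j=0}^{k-1}\frac{q_n^{[j]}(x)}{2^{j+1}}+\frac{q_n^{[k]}(x)}{2^k}.
\end{equation}
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:T} to $(a+ib)^{*n}=\big((a-ib)+2ib\big)^{*n}$ gives
\[ q_n(x-i0)=\sum_{l=0}^j(2i)^l\binom nl\,q_{n,l}(x+i0)\qquad(x\in I_j). \]
These limits are unrestricted within the half-planes, so both sides extend
continuously to $I_j$. By Morera's theorem the sum continues $q_n$ upwards
across $I_j$. Hence the same sum equals $q_n^{[j]}(x)$ for $x\in I_k$, $k\ge j$.
On the right of \eqref{eq:average}, the term of index $l$ therefore receives
the total weight $\sum_{j=l}^{k-1}2^{-j-1}+2^{-k}=2^{-l}$. Now use
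Theorem~\ref{thm:closed}.
\end{proof}

The idea of averaging continuations in a way that respects convolution comes
from \'Ecalle's theory of resummation \cite{EM}. Here it shows how far the real
part in \eqref{eq:p4} can be taken.

\begin{corollary}\label{cor:re}
For every $n\ge2$ we have $p_n(x)=\Re q_n(x+i0)$ on the intervals $I_k$ with
$k\le1$. For $n\ge5$ and $x\in I_2$,
\[ p_n(x)=\Re q_n(x+i0)+\binom n2q_{n,2}(x). \]
So the real part gives the whole density if and only if $n\le4$.
\end{corollary}

\begin{proof}
By reflection, $\Re q_n(x+i0)$ is the mean of the two values $q_n(x\pm i0)$.
The last two proofs then show that on $I_k$
\[ p_n(x)-\Re q_n(x+i0)=\sum_{l=2}^k(1-2^{l-1})\,i^{\,l}\binom nl q_{n,l}(x+i0). \]
Finally, $q_{n,2}$ is positive just to the left of $n-4$.
\end{proof}

\begin{example}[Four, five and six steps]
By \cite[Theorem 7]{BSWZ}, $q_4$ is given on $(2,4)$ by the convergent series
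in \eqref{eq:p4}. The argument of that series has negative derivative on
$(0,4)$, so a path just above the axis is mapped into one half-plane.
Corollary~\ref{cor:re} thus yields \eqref{eq:p4} on $(0,2)$, which is
\cite[Theorem 8]{BSWZ}. The next two cases are
\begin{align*}
  p_5(x)&=\Re q_5(x+i0)+10\,q_{5,2}(x)\,\mathbf 1_{x<1},\\
  p_6(x)&=\Re q_6(x+i0)+15\,q_{6,2}(x)\,\mathbf 1_{x<2},
\end{align*}
valid on $(0,5)\setminus\{1,3\}$ and $(0,6)\setminus\{2,4\}$ respectively.
\qede
\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:closed} also covers arbitrary step lengths
$\ell_1,\ldots,\ell_n$, a problem raised in \cite[Remark 1]{BSWZ}. Use
$h_{\pm1/(2\ell_j)}$ and the translation by $2\ell_j$ for the $j$th step, and
replace $2\ZZ$ at each stage by the subset sums of the $2\ell_j$ involved. For
$x>0$ not of the form $\sum\pm\ell_j$, the density is
\[ \sum_{\varepsilon\in\{\pm1\}^n}
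   \frac{i^{\,l}\,\sqrt x\;s^{(n-3)/2}}
   {(2\pi)^{(n-1)/2}\,\Gamma(\frac{n-1}2)\sqrt{\ell_1\cdots\ell_n}}\,
   F_n\Big(-\frac s{2x},\frac{\varepsilon_1s}{2\ell_1},\ldots,
   \frac{\varepsilon_ns}{2\ell_n}\Big), \]
evaluated at $x+i0$. Here $l$ counts the minus signs,
$s=\sum\varepsilon_j\ell_j-x$, and only terms with $s>0$ are kept.
\qede
\end{remark}

\section{The differential equation for $p_n$}\label{sec:de}

In this section $n\ge3$, and
\[ r=n-1,\qquad g=\lfloor r/2\rfloor,\qquad\lambda=\lceil n/2\rceil,
   \qquad\theta=z\frac{\md}{\md z}. \]
We use Picard--Vessiot theory as presented in \cite[Chapters 1, 2 and 5]{vdPS}.

The operator we need corresponds to Verrill's recurrence \cite{Ver} for the
even moments $W_n(2k)=\int_0^nx^{2k}p_n(x)\,\md x$. We derive it by the method
of \cite{BSa} in order to read off its local behaviour. The moments are sums of
squared multinomial coefficients \cite[Section 2]{BSWZ}, so
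$\sum_kW_n(2k)z^k/k!^2=\phi^n$ with $\phi=\sum_kz^k/k!^2$. Define
\[ D_0=1,\qquad D_1=\theta,\qquad D_{k+1}=\theta D_k-k(n+1-k)\,zD_{k-1}. \]
From $\theta^2\phi=z\phi$ we get
$D_k\phi^n=n(n-1)\cdots(n-k+1)\phi^{n-k}(\theta\phi)^k$ by induction, and so
$D_{n+1}\phi^n=0$. Write $D_{n+1}=\sum_{j=0}^\lambda z^jQ_j(\theta)$.
Multiplying the coefficient of $z^k$ in $D_{n+1}\phi^n$ by $(k-1)!^2$ shows that
$y_0(z)=\sum_kW_n(2k)z^k$ is annihilated by
\[ L_n=\theta^{r}+\sum_{j=1}^\lambda z^jQ_j(\theta)\,
   (\theta+1)^2(\theta+2)^2\cdots(\theta+j-1)^2 . \]
Since $y_0(z)=\int_0^np_n(x)(1-zx^2)^{-1}\md x$, Stieltjes inversion gives
\begin{equation}\label{eq:stieltjes}
  x\,p_n(x)=\frac{y_0(x^{-2}+i0)-y_0(x^{-2}-i0)}{\pi i}.
\end{equation}
The distance has support $[0,n]$. So on each $I_k$ the function $xp_n(x)$ is a
\emph{nonzero} solution of $L_n$ in the variable $z=x^{-2}$.

Let $\Delta(z)=\prod_m(1-m^2z)$, where $m$ runs over the $\lambda$ integers
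with $1\le m\le n$ and $m\equiv n\pmod2$.

\begin{lemma}\label{lem:local}
The operator $L_n$ is Fuchsian of order $r$, with singular points $0$, $\infty$
and the $1/m^2$. Moreover:
\begin{itemize}
\item[(i)] Its solution space $V$ carries a nondegenerate bilinear form
$\langle\,,\rangle$ which is invariant under the differential Galois group $G$.
\item[(ii)] The exponents at $0$ are all $0$. At $1/m^2$ they are
$0,1,\ldots,r-2$ and $r/2-1$. At $\infty$ they are
$1,1,2,2,\ldots,\lambda-1,\lambda-1$, together with $n/4$ if $n$ is even.
\item[(iii)] The local monodromy $\gamma$ at $1/m^2$ has $\rk(\gamma-1)=1$ and
$\det\gamma=(-1)^r$.
\item[(iv)] For $y\in V$ and $0\le j<g$, the function $z\,\theta^jy$ grows at
most like a power of the logarithm, in sectors, at every point of the sphere.
At $0$ it is $O(|z|^{1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
By the recursion, $Q_j$ is a sum of products over the partitions of
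$\{0,\ldots,n\}$ into $j$ pairs $\{k-1,k\}$ and $n+1-2j$ singletons. A pair
contributes $-k(n+1-k)$, and a singleton with $e$ pairs below it contributes
$\theta+e$. So every term of $L_n$ has order $r$. The coefficient of
$z^j\theta^r$ is $(-1)^j\sum\prod_\nu k_\nu(n+1-k_\nu)$, summed over
$1\le k_1,\ldots,k_j\le n$ with $k_{\nu+1}\ge k_\nu+2$. By the identity of
Djakov and Mityagin \cite[Theorem 4]{BSWZ}, this sum is the $j$th elementary
symmetric function of the $m^2$. Thus the leading coefficient is $\Delta$, and
the first assertion follows.

Reversing $\{0,\ldots,n\}$ shows that $Q_j(-\theta-j)=(-1)^{r}Q_j(\theta)$.
Hence $L_n^*=(-1)^rL_n$ for the adjoint defined by $\theta^*=-\theta$, $z^*=z$.
Lagrange's bilinear concomitant now gives (i). Comparing terms of order $r-1$
gives
\begin{equation}\label{eq:top}
  L_n=\Delta\,\theta^r+\tfrac r2(\theta\Delta)\,\theta^{r-1}+\cdots,
\end{equation}
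and with it the exponents at $1/m^2$. The exponents at $0$ and $\infty$ come
from the first and last terms of $L_n$. Here $Q_\lambda$ is constant for odd
$n$. For even $n$ it is linear, and its root is $-\lambda/2$ by the symmetry.

At a simple zero of the leading coefficient, an equation of order $r$ with
holomorphic coefficients has at least $r-1$ independent holomorphic solutions
\cite{Per}. So $\rk(\gamma-1)\le1$. The exponent $r/2-1$ is either not an
integer or a repeated exponent, so $\gamma\ne1$. The exponents also give
$\det\gamma$.

At $0$ and $\infty$, statement (iv) follows from (ii). At $1/m^2$ the vector
$(y,\theta y,\ldots,\theta^{r-1}y)$ solves a system with a simple pole. By
\eqref{eq:top} the residue has eigenvalues $0,\ldots,0,-r/2$. Thus
$\theta^{r-1}y=O(|z-1/m^2|^{-r/2})$ up to logarithms, and we integrate
$r-1-j\ge r/2$ times.
\end{proof}

The next theorem gives the group one expects for an operator of Calabi--Yau
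type. The irreducibility theorem of \cite{BFGMT} concerns generic masses and
nonresonant parameters, and does not cover $L_n$. The second half of the proof
is a standard argument with reflections; compare \cite{BH} and
\cite[Chapter 1]{Katz}.

\begin{theorem}\label{thm:galois}
For $n\ge3$, the Galois group $G$ of $L_n$ over $\CC(z)$ is
$\mathrm{Sp}_{n-1}(\CC)$ if $n$ is odd and $\mathrm{O}_{n-1}(\CC)$ if $n$ is even.
\end{theorem}

\begin{proof}
Suppose that the identity component $G^\circ$ preserves a proper nonzero
subspace of $V$. Passing to the orthogonal space if necessary, we may assume
that it has a basis $f_1,\ldots,f_k$ with $1\le k\le g$. The group $G^\circ$
acts by scalars on the nonzero Wronskian $w=\det(z\,\theta^{j-1}f_l)_{j,l\le k}$.
So $\md w/w$ is a meromorphic differential on the compact Riemann surface whose
function field is the fixed field of $G^\circ$. By Lemma~\ref{lem:local}(iv)
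its poles are simple, all residues have nonnegative real part, and those above
$z=0$ have positive real part. This contradicts the residue theorem. Hence
$G^\circ$ acts irreducibly, and by Schur's lemma the form is symmetric or skew.

An isometry $\gamma$ with $\rk(\gamma-1)=1$ has the shape
$\gamma_v\colon y\mapsto y+c\langle y,v\rangle v$. Its determinant is $1$ for a
skew form and $-1$ for a symmetric one. By Lemma~\ref{lem:local}(iii), $G$
contains some $\gamma_v$, and the form is skew exactly when $n$ is odd. The
orbit $O=G^\circ v$ is an irreducible variety which spans $V$, and
$\gamma_{v_1}\in G$ for all $v_1\in O$. Let $\fg$ be the Lie algebra of $G$. We
claim that $\fg$ contains
\begin{equation}\label{eq:gens}
  y\mapsto\langle y,v_1\rangle v_2+(-1)^r\langle y,v_2\rangle v_1
\end{equation}
for a Zariski dense set of pairs $(v_1,v_2)\in O^2$.

In the skew case, $[\log\gamma_{v_1},\log\gamma_{v_2}]$ is a nonzero multiple of
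\eqref{eq:gens} whenever $\langle v_1,v_2\rangle\ne0$. In the symmetric case,
$\langle v_1,v_2\rangle$ is not constant on $O^2$, for otherwise $O$ would be a
point. Outside countably many of its fibres, $\gamma_{v_1}\gamma_{v_2}$ is a
rotation of infinite order of a nondegenerate plane. The Zariski closure of its
powers has Lie algebra spanned by \eqref{eq:gens}. This proves the claim.

By density and bilinearity, $\fg$ contains \eqref{eq:gens} for all
$v_1,v_2\in V$. These maps span $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. In the
latter case $G$ also contains an element of determinant $-1$.
\end{proof}

\begin{corollary}\label{cor:order}
On each $I_k$, the least order of an algebraic differential equation over
$\CC(x)$ satisfied by $p_n$ is $n-1$ for odd $n$ and $n-2$ for even $n$.
\end{corollary}

\begin{proof}
This order is the transcendence degree of the differential field generated by
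the solution \eqref{eq:stieltjes}, which is the dimension of its $G$-orbit.
\end{proof}

\subsection{Algebraic transformations}

The density $p_3$ satisfies a functional equation under $x\mapsto(3-x)/(1+x)$;
see \cite[Section 3]{BSWZ}. We now show that from five steps on, not even the
monodromy admits such a symmetry.

Let $n\ge5$. Then $\fg$ is $\mathfrak{sp}_{2g}$ or $\mathfrak{so}_{2g+1}$ with
$g\ge2$. It is simple, and $\Aut\fg=G/\{\pm1\}$ is connected with trivial
centre. Fix a basis of $V$, written as a row vector $\mathbf y$. For a
nonconstant meromorphic function $z$ on a compact Riemann surface $X$, let
$\rho_z$ be the monodromy of $\mathbf y(z)$, taken with values in $\Aut\fg$. It
is a representation of the fundamental group of $X$ minus a finite set, defined
up to conjugacy. Its image is Zariski dense by Theorem~\ref{thm:galois} and
Schlesinger's density theorem.

\begin{theorem}\label{thm:rigid}
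Let $n\ge5$, and let $z_1,z_2$ be nonconstant meromorphic functions on $X$. If
$\rho_{z_1}$ and $\rho_{z_2}$ are conjugate, then $z_1=z_2$.
\end{theorem}

\begin{proof}
For a suitable $C\in G$, the monodromies of $\mathbf y_1=\mathbf y(z_1)$ and
$\mathbf y_2=\mathbf y(z_2)C$ agree up to sign. After passing to a double cover
of $X$ we may assume that they agree. Consider the $2g$ vectors
\[ z_\nu\Big(z_\nu\frac{\md}{\md z_\nu}\Big)^j\mathbf y_\nu,
   \qquad \nu=1,2,\quad0\le j<g. \]
Pair any two of them by the $G$-invariant form on row vectors. The result is
single-valued. By Lemma~\ref{lem:local}(iv) it is holomorphic on all of $X$ and
has a zero, so it vanishes identically. Thus, over the field of meromorphic
germs at a base point, the vectors span an isotropic space, whose dimension is
at most $g$. For each $\nu$ the first $r$ derivatives
$\mathbf y_\nu,\ldots,\mathbf y_\nu^{(r-1)}$ in a local coordinate are
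independent. Therefore
\[ \operatorname{span}(\mathbf y_1,\ldots,\mathbf y_1^{(g-1)})
   =\operatorname{span}(\mathbf y_2,\ldots,\mathbf y_2^{(g-1)}). \]
Write $\mathbf y_2=\sum_{j\le k}c_j\mathbf y_1^{(j)}$ with $k<g$ and $c_k\ne0$.
If $k\ge1$, then $\mathbf y_2^{(g-k)}$ involves $\mathbf y_1^{(g)}$ and lies
outside this span, which is absurd. So $\mathbf y_2=h\,\mathbf y_1$. The
function $h$ is single-valued, and $h^r$ is a quotient of Wronskians, which are
algebraic by \eqref{eq:top}. Hence $h$ is meromorphic on $X$.

Let $P$ be a zero of $z_1$. At $P$ all exponents of $\mathbf y_1$ are equal, so
the same is true of $\mathbf y_2$. Since $\lambda\ge3$,
Lemma~\ref{lem:local}(ii) forces $z_2(P)=0$. Let $e$ be the order of $z_2$ at
$P$ divided by that of $z_1$.

The Frobenius basis $y_0,y_1,\ldots$ of $L_n$ at $0$ is defined by
$\sum_jy_j\epsilon^j=z^\epsilon(1+c(\epsilon)z+\cdots)$ modulo $\epsilon^r$,
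where
\begin{align*}
  c(\epsilon)=-\frac{Q_1(\epsilon)}{(1+\epsilon)^r}
  &=\sum_{k=1}^nk(n+1-k)\Big(\frac{\epsilon}{1+\epsilon}\Big)^{k-1}\\
  &=n+(2n-2)\epsilon+(n-4)\epsilon^2+O(\epsilon^3).
\end{align*}
Taking logarithms shows that $\tau=y_1/y_0$ is $\log z$ plus a power series,
and that
\begin{equation}\label{eq:kappa}
  \kappa=\frac{y_2}{y_0}-\frac{\tau^2}2=(n-4)\,z+O(z^2)
\end{equation}
is a power series. Multiplication by $h$ preserves the degree of a solution in
the logarithm of a local coordinate at $P$. So the span of $1,\tau$ and the span
of $1,\tau,\frac12\tau^2+\kappa$ are the same whether we evaluate at $z_1$ or
at $z_2$. The first statement gives $\tau(z_2)=e\,\tau(z_1)+\text{constant}$.
It follows that $\kappa(z_2)-e^2\kappa(z_1)$ lies in the second span. This
function is free of logarithms, hence constant, and it vanishes at $P$. So
$\kappa(z_2)=e^2\kappa(z_1)$. By \eqref{eq:kappa}, $\kappa$ has a simple zero
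at $0$. Comparing orders at $P$ gives $e=1$, and then $z_1=z_2$ because $\kappa$
is injective near $0$.
\end{proof}

The function $1+\md^2\kappa/\md\tau^2$ is the normalized Yukawa coupling
familiar from mirror symmetry. The factor $n-4$ in \eqref{eq:kappa} shows where
four steps are exceptional.

\begin{corollary}\label{cor:three}
Let $n\ge5$, let $\Sigma$ be a set of three points of the sphere, and let
$\rho\colon\pi_1(\mathbb P^1\setminus\Sigma)\to\Aut\fg$ be a homomorphism. If
$s,z$ are nonconstant meromorphic functions on a compact Riemann surface $X$,
then $s^*\rho$ is not conjugate to $\rho_z$.
\end{corollary}

\begin{proof}
Suppose that they are conjugate. We may take $X$ to be Galois over the
$s$-sphere. For each deck transformation $\sigma$, both $\rho_{z\circ\sigma}$
and $\rho_z$ are conjugate to $s^*\rho$. So $z\circ\sigma=z$ by
Theorem~\ref{thm:rigid}, and $z=R(s)$ for a rational function $R$ of some
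degree $d\ge1$. After conjugation, $\rho_R$ and $\rho$ agree on a normal
subgroup of finite index, whose image is Zariski dense. For every loop $\delta$
the element $\rho(\delta)^{-1}\rho_R(\delta)$ centralizes this image, and hence
$\rho_R=\rho$.

Thus $\rho_R$ has trivial local monodromy outside $\Sigma$. By
Lemma~\ref{lem:local}, $\Sigma$ contains all zeros of $R$, say $k\le d$ distinct
points, and all unramified points above the $1/m^2$. Choose three of the values
$1/m^2$. At most $3-k$ points above them are unramified, so they contribute at
least $(3d-3+k)/2$ to the total ramification of $R$. The Riemann--Hurwitz
formula gives
\[ 2d-2\ge(d-k)+\frac{3d-3+k}2\ge2d-\frac32, \]
a contradiction.
\end{proof}

\section{Hypergeometric forms in one variable}\label{sec:hyp}

By a \emph{hypergeometric function} we now mean any local solution $\Phi(t)$ of
an equation
\begin{equation}\label{eq:hyp}
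  \prod_{j=1}^{q}\Big(t\frac{\md}{\md t}+b_j\Big)\Phi
  =t\prod_{j=1}^{p}\Big(t\frac{\md}{\md t}+a_j\Big)\Phi
\end{equation}
with arbitrary $p,q$ and complex $a_j,b_j$. Up to the sign of the argument, this
includes all branches of all ${}_pF_q$ and all Meijer $G$-functions.

A function has a \emph{hypergeometric form} if, on some disc, it lies in the
last member of a chain $\CC(x)=K_0\subset K_1\subset\cdots\subset K_N$ of
differential fields of meromorphic functions of the following kind. Each
$K_{j+1}$ is generated over $K_j$ by a function $f$ and its derivatives, where
either
\begin{itemize}
\item[(a)] $P(f,f',f'')=0$ for a nonzero polynomial $P$ over $K_j$, or
\item[(b)] $f=\Phi(u)$ for a hypergeometric function $\Phi$ and some $u\in K_j$.
\end{itemize}
Such chains go back to Liouville; see \cite{Sin} for the case of linear
equations of order two. Step (a) allows algebraic functions, exponentials,
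indefinite integrals, and elliptic, Heun and Painlev\'e functions of anything
already constructed.

\begin{example}[Modular parameterizations]\label{eg:modular}
Let $x$ be a nonconstant modular function of $\tau$ for a subgroup of finite
index in $\mathrm{SL}_2(\ZZ)$. Then $j(\tau)$ is algebraic in $x$. Both
$E_4^{1/4}$ and $\tau E_4^{1/4}$ solve the equation of
${}_2F_1(\frac1{12},\frac5{12};1;t)$ at $t=1728/j$, and every modular form is
algebraic over $\CC(j,E_4)$. So $\tau$, all modular forms and all their iterated
integrals have hypergeometric forms as functions of $x$. This covers the modular
expression for $p_4$ in \cite[Section 4]{BSWZ}.
\qede
\end{example}

To handle transcendental arguments $u$ we use differentials, following Ax
\cite{Ax}, and connection forms, following \cite{BCFN}. Let $E$ be a
differential field, finitely generated over its field of constants $\CC$. The
space $\Omega_E$ of K\"ahler differentials over $\CC$ is a differential module
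under $(f\,\md h)'=f'\md h+f\,\md(h')$. An element with derivative zero is
called \emph{horizontal}. For a differential subfield $K$ there is an exact
sequence of differential modules
\begin{equation}\label{eq:exact}
  0\to E\otimes_K\Omega_K\to\Omega_E\to\Omega_{E/K}\to0 .
\end{equation}
If $E/K$ is a Picard--Vessiot extension, the Lie algebra of its group consists
of the $K$-linear derivations of $E$ which commute with the given one. A basis
of this Lie algebra is an $E$-basis of the space of all $K$-linear derivations.

In particular, let $\mathcal P/\CC(t)$ be a Picard--Vessiot extension with group
$M$ and Lie algebra $\fm$. There is a unique
$\omega\in\fm\otimes\Omega_{\mathcal P}$ with $\omega(\md/\md t)=0$ and
$\omega(\xi)=\xi$ for $\xi\in\fm$. Its components in a basis of $\fm$ are
linearly independent. Given a subgroup $M_1$ of finite index and an algebraic
representation $\rho$ of $M_1$, there is an invertible matrix $Z$ over
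$\mathcal P$ with $\sigma(Z)=Z\rho(\sigma)$ for $\sigma\in M_1$. The matrix
$B=(\md Z/\md t)Z^{-1}$ is fixed by $M_1$, and
\begin{equation}\label{eq:dZ}
  \md Z-BZ\,\md t=Z\rho_*(\omega),
\end{equation}
since both sides agree on $\md/\md t$ and on $\fm$.

Now substitute a nonconstant function $u(x)$ for $t$. This embeds $\mathcal P$
in a differential field $E$ of functions of $x$, and the components of the
image of $\omega$ remain independent. From $Z'=u'BZ$ one computes
\[ (\md Z-BZ\,\md u)'=u'B\,(\md Z-BZ\,\md u). \]
Taking $\rho$ faithful in \eqref{eq:dZ}, we conclude that the image of $\omega$
is horizontal. The same formula gives $\sigma(\omega)=\Ad(\sigma)^{-1}\omega$
for $\sigma\in M$.

\begin{theorem}\label{thm:no}
Let $n\ge2$ and $0\le k<n/2$. The analytic function $p_n|_{I_k}$ has a
hypergeometric form if and only if $n\le4$. In fact, for $n\ge5$ no nonzero
solution of $L_n$ has a hypergeometric form.
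\end{theorem}

\begin{proof}
For $n\le4$ use $p_2(x)=2/(\pi\sqrt{4-x^2})$, \eqref{eq:p3} and \eqref{eq:p4}.
The real part in \eqref{eq:p4} is the mean of two branches, so it solves the
hypergeometric equation.

Let $n\ge5$ and $z=x^{-2}$, and suppose that a nonzero solution of $L_n$ lies in
$K_N$. We shrink the disc so that it avoids all singularities. In each step (b)
we may assume that $u$ is nonconstant, and we enlarge the step by adjoining all
solutions of \eqref{eq:hyp} at $u$. It is then a Picard--Vessiot extension.

Each $\Omega_{K_j}$ has a filtration by differential submodules with quotients
of dimension at most two. This follows by induction from \eqref{eq:exact}. In a
step (a), $\Omega_{K_{j+1}/K_j}$ has dimension at most two. In a step (b) it is
spanned by horizontal elements, by \eqref{eq:dZ}.

\smallskip
\emph{The step at which the group drops.}
Let $\fg_j\subset\fg$ be the Lie algebra of the Galois group of $L_n$ over
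$K_j$. We have $\fg_0=\fg$, while $\fg_N$ kills a nonzero vector. Choose $j$
with $\fg_j=\fg\ne\fg_{j+1}$, and put $K=K_j$. The codimension of $\fg_{j+1}$ is
at most the transcendence degree of $K_{j+1}/K$. By Lie's classification of
transformation groups in one and two variables \cite{Lie}, the only simple
complex Lie algebras with a proper subalgebra of codimension at most two are
$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. So this step is of type (b).

Let $u\in K$ be its argument, and let $M$ and $\fm$ be the Galois group and Lie
algebra of its equation \eqref{eq:hyp} over $\CC(t)$. Let $E$ be the
differential field generated by $K_{j+1}$ and all solutions of $L_n$. Then
$E/K$ is a Picard--Vessiot extension with group $H\subset G\times M$ and Lie
algebra $\fh$. The projection $\psi\colon\fh\to\fg$ is onto. The kernel of the
other projection is $\fg_{j+1}$, which is therefore a proper ideal of $\fg$, and
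so is zero. We regard $\fh$ as a subalgebra of $\fm$. By Levi's theorem, $H$ has
a connected subgroup $S$ whose Lie algebra $\fs$ is mapped isomorphically onto
$\fg$ by $\psi$.

Let $\mathcal H$ be the space of horizontal elements of $E\otimes_K\Omega_K$.
By \eqref{eq:exact}, it consists of the horizontal elements of $\Omega_E$ which
vanish on $\fh$. It inherits an $H$-stable filtration with quotients of
dimension at most two over $\CC$. Nontrivial representations of $\fg$ have
dimension at least four, so complete reducibility gives:
\begin{itemize}
\item[($*$)] $S$ acts trivially on the image of every equivariant linear map
from an algebraic representation of $S$ to $\mathcal H$.
\end{itemize}
Let $\alpha\in\fg\otimes\Omega_E$ and $\beta\in\fm\otimes\Omega_E$ be the
horizontal forms $\omega$ belonging to $L_n$ at $z$ and to \eqref{eq:hyp} at $u$.

\smallskip
\emph{The map $\psi$ extends to $\fm$.}
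The map $\varphi\mapsto\varphi(\beta)$ is an equivariant injection of
$(\fm/\fh)^*$ into $\mathcal H$. By ($*$), $\fs$ acts trivially on $\fm/\fh$.
So $\fm=\fh+\mathfrak z$, where $\mathfrak z$ is the centralizer of $\fs$. By
the Poincar\'e--Birkhoff--Witt theorem, the ideal of $\fm$ generated by $\fs$ is
\[ \mathfrak a=U(\fh)U(\mathfrak z)\,\fs=U(\fh)\,\fs\subset\fh . \]
The kernel of $\psi|_{\mathfrak a}$ is one of the finitely many ideals of
$\mathfrak a$ with nonabelian simple quotient. The connected group $M^\circ$
therefore preserves it, and $\fm$ acts on the quotient $\fg$ by derivations. All
derivations of $\fg$ are inner, so we obtain a homomorphism $\fm\to\fg$. It
agrees with $\psi$ on $\fh$, and we call it $\psi$ again.

\smallskip
\emph{The argument $u$ is algebraic.}
The form $\alpha-\psi(\beta)$ vanishes on $\fh$, so it defines an equivariant
map $\fg^*\to\mathcal H$. By ($*$) this map is zero, that is,
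$\alpha=\psi(\beta)$. Let $M_1\subset M$ be the stabilizer of $\fk=\ker\psi$,
and let $\rho\colon M_1\to\Aut\fg$ be its action on $\fm/\fk=\fg$. Take $Z$ and
$B$ as in \eqref{eq:dZ} for $\rho$, evaluated at $u$. Let $Y$ and $A$ be the
corresponding matrices for $L_n$ and the adjoint representation of $G$. Since
$\alpha=\psi(\beta)$, the matrix $T=ZY^{-1}$ satisfies
\[ \md T=BT\,\md u-TA\,\md z . \]
So its entries are algebraic over $\CC(z,u)$. Suppose that $z$ and $u$ are
algebraically independent. Then $\partial T/\partial z=-TA(z)$, and giving $u$
a generic complex value turns $T^{-1}$ into an algebraic fundamental matrix of
$\md Y/\md z=AY$. This is impossible, because that system has the infinite
Galois group $\Ad G$. Hence $u$ and $T$ are algebraic over $\CC(z)$.

\smallskip
\emph{Conclusion.}
By Lemma~\ref{lem:hyp} in the Appendix, the fixed field of $M_1$ is a rational
function field $\CC(s)$ with $s^d=t$, and the monodromy of $Z$ on the $s$-sphere
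is ramified at no more than three points. Choose a compact Riemann surface on
which $z$, $s=u^{1/d}$ and $T$ are meromorphic. There $Z=TY$ and $Y$ have the
same monodromy, namely $\rho_z$. This contradicts Corollary~\ref{cor:three}.
\end{proof}

\begin{corollary}
For $n\ge5$, neither $p_n$ on any interval nor the series
\[ \sum_{k=0}^\infty z^k\sum_{k_1+\cdots+k_n=k}\binom{k}{k_1,\ldots,k_n}^2 \]
has a hypergeometric form. In particular, no modular change of variable turns
either of them into an algebraic expression in $\tau$, modular forms and
iterated integrals of modular forms.
\end{corollary}

\begin{proof}
The series is $y_0$. Apply Theorem~\ref{thm:no} and Example~\ref{eg:modular}.
\end{proof}

\begin{remark}
The order two in step (a) cannot be raised to three. Indeed $p_5$ solves a
linear equation of order four, so $p_5'/p_5$ solves an algebraic differential
equation of order three. Note also that Theorem~\ref{thm:no} concerns
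functions. It places no restriction on special values, such as the evaluation
of $p_5'(0)$ by gamma values in \cite[Theorem 9]{BSWZ}.
\qede
\end{remark}

\section*{Appendix. Simple factors of hypergeometric Galois groups}

The Galois groups of irreducible hypergeometric equations are classified in
\cite{BH,Katz}. We need only one property, but for all parameters, and we prove
it directly. As before, $\fg$ is $\mathfrak{sp}_{2g}$ or $\mathfrak{so}_{2g+1}$
with $g\ge2$. Every nonzero weight of $\fg$ has at least four conjugates under
the Weyl group.

\begin{lemma}\label{lem:hyp}
Let $M$ be the Galois group of \eqref{eq:hyp} over $\CC(t)$, with Lie algebra
$\fm$. Let $\fk$ be an ideal with $\fm/\fk\cong\fg$, and let $M_1\subset M$ be
its stabilizer. Then the fixed field of $M_1$ is $\CC(s)$ with $s^d=t$ for some
$d\ge1$. At all but at most three points of the $s$-sphere, the local monodromy
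acts trivially on $\fm/\fk$.
\end{lemma}

\begin{proof}
The equation is nonsingular outside $\{0,1,\infty\}$. Its leading coefficient
vanishes to order at most one at $t=1$, so the local monodromy $\gamma$ there
has $\rk(\gamma-1)\le1$, again by \cite{Per}. Let $U$ be the semisimplification
of the solution space, and replace $M$ by its image in $\mathrm{GL}(U)$. The
kernel is unipotent, so this affects neither the assertion nor the bound on the
rank. Now $\fm$ is reductive, and $\fk$ is complementary to a simple ideal
$\fs_1\cong\fg$. Let $\fs_1,\ldots,\fs_d$ be its conjugates under $M$. For every
$\xi\in\fm$,
\begin{equation}\label{eq:rank}
  \rk(\gamma\xi\gamma^{-1}-\xi)=\rk\,[\gamma-1,\xi]\le2 .
\end{equation}

First, $\gamma$ normalizes each $\fs_j$. Otherwise take a generic semisimple
$\xi\in\fs_j$. Then $\eta=\gamma\xi\gamma^{-1}$ is semisimple and commutes with
$\fs_j$. On some eigenspace of $\eta$ the algebra $\fs_j$ acts nontrivially, and
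there $\xi$ has at least four distinct eigenvalues. So $\rk(\eta-\xi)\ge3$,
contrary to \eqref{eq:rank}.

It follows that the fixed field of $M_1$, which has degree $d$ over $\CC(t)$, is
unramified outside $0$ and $\infty$. It is therefore $\CC(t^{1/d})$. The local
monodromies on $\fm/\fk$ at the $d$ points above $t=1$ are conjugate to the
actions of $\gamma$ on $\fs_1,\ldots,\fs_d$. It remains to show that at most one
of these actions is nontrivial.

Suppose that $\gamma$ acts nontrivially on two of them, say $\fs_1$ and $\fs_2$.
By \eqref{eq:rank}, $\fs_1$ contains a nonzero element of rank at most two. Its
image is stable under $\fs_2$, and is thus killed by $\fs_2$. So the ideal
$\{\xi\in\fs_1:\fs_2\,\xi U=0\}$ is nonzero and equals $\fs_1$. As $\fs_2$ kills
no nonzero vector of $\fs_2U$, the spaces $\fs_1U$ and $\fs_2U$ meet only in
$0$. Both are stable under $\gamma$. On neither is $\gamma$ the identity,
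because $\fs_j$ acts faithfully on $\fs_jU$. Hence $\rk(\gamma-1)\ge2$, a
contradiction.
\end{proof}

\end{document}
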